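\documentclass[prl,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bra}[1]{\left\langle{#1}\right\vert}
\newcommand{\ket}[1]{\left\vert{#1}\right\rangle}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{The Exact Light Cone of the Random-Bond $XY$ Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $XY$ chain with bounded disorder in its couplings, its field, or both has a light cone of radius $O(\log^2t)$, uniformly in the size of the system. When only the couplings are random the chain is critical, and we show that this bound is attained. The front is sharp, its position divided by $\log^2t$ converges in distribution, and we compute the universal limit law.
\end{abstract}

\maketitle

How far can a signal travel along a disordered spin chain in a given time? The \emph{Lieb-Robinson bound} confines correlations \cite{LR} and messages \cite{BHV} to a linear light cone, but it takes no account of disorder. Burrell and Osborne \cite{BO} conjectured that disorder shrinks the cone to \emph{polylogarithmic} size, and studied the $XY$ chain in a random field. For $n$ spins and any $\zeta<1$, they bounded the commutator of two spins at distance $r$ by $cn^2|t|e^{-\gamma r^\zeta}$, with high probability.

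Much has been learned since. For a sufficiently regular random field, Hamza, Sims, and Stolz \cite{HSS} removed the dependence on both $n$ and $t$. Their \emph{zero-velocity} bound was followed by a dynamical area law \cite{ANSS}. Logarithmic light cones have also been obtained with sparse interactions \cite{TB}, for the random $XXZ$ chain in fixed energy intervals \cite{EK}, and for interacting chains with heavy-tailed weak bonds or under an assumption on level statistics \cite{Borgnia}.

These results rely on localisation, and they leave out the $XY$ chain whose disorder lies in the couplings alone. That chain is \emph{critical}: its localisation length and density of states both diverge at the band centre \cite{Dyson,KV,DSS}. Renormalisation-group and field-theoretic arguments predict motion over distances of order $\log^2t$ \cite{Fisher,ISL,BAK}. Markovi\'c and Schulz-Baldes \cite{MS} recently proved a polylogarithmic \emph{lower} bound on the spreading of a single particle. We know of no polylogarithmic upper bound, even for one particle.

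In this Letter we prove the light-cone conjecture for the $XY$ chain, critical case included, and we find the critical cone exactly. Write $A(s)=e^{isH}Ae^{-isH}$. Let $\cC(r,t)\in[0,2]$ be the supremum of $\|[A(s),B]\|$ over $0\le s\le t$ and over operators of unit norm, with $A$ acting on the sites $j\le0$ and $B$ on the sites $j>r$. Our first result is that, for all $r,\lambda\ge1$ and every system size,
\begin{equation}\label{main1}
\PP\big\{\cC(r,t)\le te^{-\lambda}\text{ for all }t\big\}\ge1-Ce^{-cr/\lambda^2}.
\end{equation}
Here and below $c$ and $C$ are positive constants that depend only on the disorder distribution. Taking $\lambda=\log(t/\epsilon)$ gives a light cone of radius $O(\log^2t)$. The bound survives if the Hamiltonian on $j\le0$ and on $j>r$ is replaced by arbitrary interacting, time-dependent terms.

Our second result concerns a uniform field. Let $\Delta^2$ be the variance of the logarithm of the coupling strength. Fix $x>0$, put $r=\lfloor x\Delta^{-2}\log^2t\rfloor$, and let $t\to\infty$ with $n/\log^2t\to\infty$. Then, in distribution,
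\begin{equation}\label{main2}
\cC(r,t)\to\begin{cases}2&\text{with probability }\Phi(x),\\0&\text{with probability }1-\Phi(x),\end{cases}
\end{equation}
where, with $\theta_\pm=(3\pm\sqrt5)/2$,
\begin{align}
\Phi(x)&=\int_0^1q(h)\,\Psi(x/h^2)\,\frac{dh}{h},\label{Phi}\\
q(h)&=\big(\theta_+h^{\theta_-}-\theta_-h^{\theta_+}\big)/\sqrt5,\nonumber\\
\Psi(y)&=\frac4{\pi^2}\sum_{k\ge1}\frac{(-1)^{k+1}}{k^2}\,e^{-\pi^2k^2y/2}.\nonumber
\end{align}
Thus each sample has a sharp front at a random multiple of $\Delta^{-2}\log^2t$. The limiting law of this multiple is universal, with tail $\Phi$ and mean $\int_0^\infty\Phi=7/198$.

With $\lambda=r^\zeta$, Eq.~(\ref{main1}) is a bound of the form given in \cite{BO}, without the factor $n^2$, for every $\zeta<1/2$. Since $\Phi(0^+)=1$, Eq.~(\ref{main2}) rules out $\zeta>1/2$ in a uniform field, as well as any zero-velocity bound. In a random field our proof replaces $\lambda^2$ by $\lambda\log(1+\lambda)$, which allows every $\zeta<1$, although \cite{HSS} remains stronger where it applies.

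We consider spins at the sites $-n\le j\le n$, with
\begin{equation}
H=\sum_j\mu_j\big(\sigma^X_j\sigma^X_{j+1}+\sigma^Y_j\sigma^Y_{j+1}\big)+\sum_j\nu_j\sigma^Z_j.
\end{equation}
The sequences $(\mu_j)$ and $(\nu_j)$ are independent, and each is i.i.d.\ and bounded. We choose units with $|\mu_j|,|\nu_j|\le1/2$. We assume that $\EE\log^2|\mu_j|<\infty$ and that at least one of $|\mu_j|$ and $\nu_j$ is nonconstant. No density is needed, and the couplings may come arbitrarily close to zero.

Conjugating by suitable $\sigma^Z_j$ makes every $\mu_j$ positive. The \emph{Jordan-Wigner} operators $a_j=\sigma^Z_{-n}\cdots\sigma^Z_{j-1}\sigma^-_j$ turn $H$ into $\sum M_{jk}a_j^\dag a_k$ plus a constant. The matrix $M$ is tridiagonal, with off-diagonal entries $J_j=2\mu_j\le1$ and diagonal entries $\omega_j=-2\nu_j$. Hence $a_j(t)=\sum_kv_{jk}(t)a_k$, where $v(t)=e^{-iMt}$. A uniform field changes neither $\cC$ nor the eigenvectors of $M$, so in that case we set $\omega_j=0$.

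The proof of Eq.~(\ref{main1}) has three steps. We show that large transfer matrices make spectral projections nearly local, that a segment where this happens at all energies cuts the spin chain in two, and that such segments are common.

We start with the transfer matrices, which are a standard source of upper bounds on one-particle transport \cite{DT}. Put
\begin{equation}
T_j(z)=\frac1{J_j}\begin{pmatrix}z-\omega_j&-1\\J_j^2&0\end{pmatrix},
\end{equation}
and let $P_{a,b}(z)$ be the characteristic polynomial of $M$ restricted to $[a,b]$. For $a<b$ the product $T_{a,b}=T_b\cdots T_a$ equals
\begin{equation}\label{Tab}
\frac1{J_a\cdots J_b}\begin{pmatrix}P_{a,b}&-P_{a+1,b}\\J_b^2P_{a,b-1}&-J_b^2P_{a+1,b-1}\end{pmatrix}.
\end{equation}
Write $|T|$ for the largest modulus of an entry of $T$. We call a real energy $E$ \emph{$\Lambda$-blocked} in an interval if $|T_{a,b}(E)|>e^\Lambda$ for some $[a,b]$ inside that interval.

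Restrict $M$ to $N$ consecutive sites, and let $4N^3\eta\le1$. Suppose that every energy in an interval of length $\eta$ is $8\log(1/\eta)$-blocked strictly between the sites $j<k$. We claim that this interval contains an energy $E$, not depending on $j$ and $k$, such that
\begin{equation}\label{cut}
\big|\bra{j}1(M<E)\ket{k}\big|\le\eta^2/2.
\end{equation}
The restrictions of $M$ to subintervals have at most $N^3$ eigenvalues in all, so we can pick $E$ at distance at least $\eta^2$ from all of them. Let $[a,b]$ block $E$. Ratios such as $P_{a+1,b}/P_{a,b}$ are resolvent entries, and so are at most $\eta^{-2}$ in modulus. By Eq.~(\ref{Tab}), the upper left entry $\tau$ of $T_{a,b}$ therefore obeys $|\tau(E)|\ge\eta^4|T_{a,b}(E)|\ge\eta^{-4}$. Its zeros are real, so $|\tau(E+iy)|\ge\eta^{-4}$ for all real $y$. Let $G=(z-M)^{-1}$, and let $G'$ be the resolvent of the restriction to sites $\ge a$. Cramer's rule gives
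\begin{equation}
G_{jk}=G_{j,a-1}\,J_{a-1}\,\tau^{-1}\,G'_{b+1,k},
\end{equation}
whence $|G_{jk}(E+iy)|\le\eta^4/(\eta^4+y^2)$. The matrix element in Eq.~(\ref{cut}) is $(2\pi)^{-1}\int G_{jk}(E+iy)\,dy$, and the claim follows.

We next use Eq.~(\ref{cut}) to cut the spin chain. Call a segment of $\ell$ sites \emph{$\eta$-opaque} if $4\ell^3\eta\le1$ and every $E$ with $\eta\le|E|\le4$ is $8\log(1/\eta)$-blocked in its interior. Label its sites $1,\dots,\ell$ and restrict $M$ to it. The spectrum lies in $[-3,3]$. By Eq.~(\ref{cut}) we can divide it into intervals of length at most $4\eta$, whose nonzero spectral projections $\Pi_m$ obey $|\bra{1}\Pi_m\ket{\ell}|\le\eta^2$.

The vectors $\Pi_m\ket1$ and $\Pi_m\ket\ell$ are within $\eta$ of \emph{orthogonal} vectors $\alpha_m$ and $\beta_m$ in the range of $\Pi_m$. Indeed, if $\|\Pi_m\ket1\|\le\eta$ we replace it by zero, and otherwise we subtract from $\Pi_m\ket\ell$ its component along $\Pi_m\ket1$. Let $\mathcal K$ be the span of the $\alpha_m$. Then $\alpha=\sum\alpha_m\in\mathcal K$ and $\beta=\sum\beta_m\in\mathcal K^\perp$ are within $\eta\sqrt\ell$ of $\ket1$ and $\ket\ell$. Moving each eigenvalue of $M$ to the midpoint of its interval gives a matrix $M'$ that preserves $\mathcal K$, with $\|M-M'\|_1\le2\ell\eta$.

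Now apply the Jordan-Wigner transform \emph{to the segment alone}. Call the fermions $c_j$, put $c(\phi)=\sum\phi_jc_j$, and let $\mathcal P=\sigma^Z_1\cdots\sigma^Z_\ell$. Then $\sigma^-_1=c_1$ and $\sigma^-_\ell=\pm\mathcal Pc_\ell$. Let $\mathfrak A_L$ be the $*$-algebra generated by the spins left of the segment and the $c(\phi)$ with $\phi\in\mathcal K$. Let $\mathfrak A_R$ be generated by the spins right of it and the $\mathcal Pc(\phi)$ with $\phi\in\mathcal K^\perp$. The factor $\mathcal P$ makes these two algebras commute. Replace $M$ by $M'$, and replace $c_1$ and $c_\ell$ by $c(\alpha)$ and $c(\beta)$ in the two boundary bonds. This yields
\begin{equation}\label{split}
H=H_L+H_R+W,\qquad\|W\|\le6\ell\eta,
\end{equation}
where $H_L\in\mathfrak A_L$, $H_R\in\mathfrak A_R$, and $W$ acts on the segment and its two neighbours. This is our structure result, and it holds whatever the Hamiltonian does on either side. Without $W$, operators on opposite sides would commute at all times. By Duhamel's formula, an $\eta$-opaque segment inside $[1,r]$ therefore forces
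\begin{equation}\label{leak}
\cC(r,t)\le4t\|W\|\le24\ell\eta t.
\end{equation}

We now turn to the probability of finding such a segment. We will show that, for $1\le U\le\Lambda$ and an interval of $\ell$ sites,
\begin{multline}\label{prob}
\PP\{\text{some $E$ with $e^{-U}\le|E|\le4$}\\
\text{is not $\Lambda$-blocked}\}\le C\frac\Lambda Ue^{-c\ell/(\Lambda U)}.
\end{multline}
This implies Eq.~(\ref{main1}). We may assume that $\lambda$ is large, at the cost of changing $c$. Take $U=2\lambda$, $\Lambda=8U$, and $\eta=e^{-U}$. A segment whose length $\ell$ is a large multiple of $\lambda^2$ is then $\eta$-opaque with probability at least $1/2$, and $24\ell\eta\le e^{-\lambda}$. The interval $[1,r]$ contains $\lfloor r/\ell\rfloor$ independent segments, and by Eq.~(\ref{leak}) one opaque segment is enough.

To prove Eq.~(\ref{prob}) we divide the energies into \emph{windows}, each with a scale $u$. In a random field there is a single window $[-4,4]$, with $u=1$. In a uniform field we fix a large $u_0$ and give the window $e^{-u_0}\le|E|\le4$ the scale $u=1$. The other windows are $e^{-2u}\le|E|\le e^{-u}$, for $u=u_0,2u_0,4u_0,\dots$ up to $U$. Let $\gamma(z)=\inf_LL^{-1}\EE\log\|T_{1,L}(z)\|$ be the \emph{Lyapunov exponent}, and let $Z_L$ count the zeros of the four entries of $T_{1,L}$ in the window. We need three estimates, for $E$ in the window and $L\ge u^2$:
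\begin{align}
\gamma(E)&\ge c/u,\label{in1}\\
\EE\log^2\|T_{1,L}(E)\|&\le C(L/u)^2,\label{in2}\\
\EE Z_L&\le CL/u^2.\label{in3}
\end{align}

Assume these for the moment, and let $L$ be a large multiple of $\Lambda u$. Then $\EE\log\|T_{1,L}(E)\|\ge cL/u\ge4\Lambda$. The Paley-Zygmund inequality gives $\PP\{|T_{1,L}(E)|>e^\Lambda\}\ge c_0>0$ at each fixed $E$.

A union bound over a fine grid of energies would lose the exponent $2$. Instead we test the energies selected by one block on the other blocks, as in multiscale analysis \cite{DK,Chu}. Take $m=\lfloor\ell/L\rfloor$ disjoint blocks of length $L$, and let $\mathcal B_i$ be the part of the window where the $i$th block has $|T|\le e^\Lambda$. Each entry of $T$ has only real zeros, so each bounded component of a sublevel set of its modulus contains a zero. Thus $\mathcal B_i$ is a union of closed intervals, and their expected number is at most $\EE Z_L+10\le C\Lambda/u$.

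If some energy in the window is not blocked, then $\bigcap_i\mathcal B_i$ is nonempty. Its least element is a left endpoint of some $\mathcal B_i$, and these endpoints are independent of the other blocks. This event therefore has probability at most
\begin{equation}\label{window}
C\frac\Lambda u\,m(1-c_0)^{m-1}\le C\frac\Lambda ue^{-c\ell/(\Lambda u)},
\end{equation}
the final bound being trivial if $m=0$. Summing over $u$ gives Eq.~(\ref{prob}) when $\ell\ge\Lambda U$, and otherwise there is nothing to prove. In a random field only $u=1$ occurs, so segments of length $O(\lambda\log\lambda)$ suffice, as claimed earlier.

It remains to check Eqs.~(\ref{in1})--(\ref{in3}). For $u=1$ the last two follow from $\EE\log^2J_j<\infty$ and $Z_L\le4L$. For the first we use Furstenberg's theorem \cite{Fur}: $\gamma(E)>0$ if the $T_j(E)$ generate a noncompact group that preserves no finite set of directions. Under this condition $\gamma$ is also continuous in $E$ \cite{FK}, so compactness gives Eq.~(\ref{in1}). Let $e_1,e_2$ be the coordinate vectors. Two values of $\omega_j$ put a shear in the group. Its only finite orbit is the direction of $e_2$, which $T_j$ moves. In a uniform field, two values of $J_j$ put a hyperbolic diagonal matrix in the group. Its only finite orbits are the two axes, and for $E\ne0$ the vector $T_je_1$ lies on neither.

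For the other windows $\omega_j=0$, and we introduce the random walk
\begin{equation}
S_0=0,\qquad S_{j+1}-S_j=(-1)^j\log J_j.
\end{equation}
It satisfies $\|T_{a,b}(0)\|=e^{|S_{b+1}-S_a|}$. We have $T_j(z)=T_j(0)(1-ze_2e_1^{\mathsf T})$, and moving the factors $T_j(0)$ to the left gives
\begin{equation}\label{piece}
\log\|T_{a,b}(z)\|\le|S_{b+1}-S_a|+|z|\sum_{j=a}^be^{2|S_j-S_a|}.
\end{equation}
Divide $[1,L]$ into consecutive pieces $[a,b]$, ending each as soon as $|S_{b+1}-S_a|>u/8$ or it has at least $u^2$ sites. By Kolmogorov's inequality, each new piece has at least $cu^2$ sites with conditional probability at least $1/2$. The number $\mathcal N$ of pieces thus obeys $\EE\mathcal N^2\le C(L/u^2)^2$. For complex $z$ with $|z|\le e^{-u/2}$, Eq.~(\ref{piece}) is at most $u+|\log J_b|$ on each piece. Therefore
\begin{equation*}
\log\|T_{1,L}(z)\|\le2u\mathcal N+\sum_{j=1}^L|\log J_j|\,1(|\log J_j|>u).
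\end{equation*}
The sum has mean at most $CL/u$ and variance at most $CL$. This proves Eq.~(\ref{in2}) for all such $z$.

Next put $\epsilon=e^{-u}$. Each zero of $P_{1,L}$ in $[-\epsilon,\epsilon]$ contributes a factor of at least $(2\epsilon)^{-1/2}$ to $|P_{1,L}(i\sqrt\epsilon)/P_{1,L}(i\epsilon)|$, and every other zero contributes at least $1$. Also $|P_{1,L}(i\epsilon)|\ge\epsilon J_1\cdots J_L$, because the corner entry of the resolvent is at most $1/\epsilon$. So there are at most $C(1+u^{-1}\log\|T_{1,L}(i\sqrt\epsilon)\|)$ zeros in $[-\epsilon,\epsilon]$. By interlacing, each other entry has at most two more. This proves Eq.~(\ref{in3}).

Since $\gamma$ is upper semicontinuous, Eq.~(\ref{in1}) will follow from
\begin{equation}\label{lyap}
\gamma(z)\log(1/|z|)\to\Delta^2\quad\text{as }z\to0,\ \operatorname{Im}z>0.
\end{equation}
For real $z$ and couplings bounded away from zero, this is due to De Moor, Sadel, and Schulz-Baldes \cite{DSS}. We give a short proof under our hypotheses. For this argument only, rescale so that $\EE\log J_j=0$, and put $u=\log(1/|z|)$. The ratios $R_j=\lim_{a\to-\infty}P_{a,j}/P_{a,j-1}$ are stationary, depend only on the $J_i$ with $i<j$, and are bounded away from $0$ and $\infty$ for fixed $z$. They obey $R_{j+1}=z-J_j^2/R_j$ and $\EE\log|R_j|=\gamma(z)$.

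We first show that $w_j=R_j/z$ tends to infinity in probability as $z\to0$. Two steps of the recursion give
\begin{equation}
w_2=1+J_1^2w_0/(J_0^2-z^2w_0).
\end{equation}
Any vague limit of the laws of $w_0$ therefore dominates its own image under the random map $w\mapsto1+\kappa w$, where $\kappa=J_1^2/J_0^2$. Having finite mass, it is invariant. If it were nonzero, this map would have a stationary orbit. The half-plane $\operatorname{Re}w\ge0$ is absorbing, and is reached from everywhere because $\PP\{\kappa\le1\}\ge1/2$. The orbit would thus lie in it, and iterating backwards would give $\operatorname{Re}w\ge1+\kappa_1+\kappa_1\kappa_2+\cdots$. This series diverges because $\EE\log\kappa=0$, so every vague limit is zero.

Let $f(y)=y^2$ for $|y|\le u$ and $f(y)=2u|y|-u^2$ otherwise, and let $g(y)=f(y)+2uy$. Put $y_j=\log|R_j|$, $\xi=2\log J_0$, and $y'=\log|R_1-z|=\xi-y_0$. Since $f$ is even, $\EE y_j=\gamma$, and $\EE y'=-\gamma$, stationarity gives
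\begin{equation}
4u\gamma=\EE[f(y_0-\xi)-f(y_0)]-\EE[g(y')-g(y_1)].
\end{equation}
As $0\le g'(y)\le2(y+u)_+$, the second bracket is at most $\big|\log_+^2|w_1-1|-\log_+^2|w_1|\big|$ in modulus. This is bounded and vanishes as $w_1\to\infty$, so its mean tends to zero. In the first bracket we may add $\xi f'(y_0)$, which has mean zero. The result lies in $[0,\xi^2]$, and equals $\xi^2$ when $|y_0|+|\xi|\le u$. Both $y_0+u=\log|w_0|$ and $u-y_0=\log|w_1-1|-\xi$ tend to infinity in probability. Hence $4u\gamma\to\EE\xi^2=4\Delta^2$. This proves Eq.~(\ref{lyap}) and completes the proof of Eq.~(\ref{main1}).

We now turn to Eq.~(\ref{main2}), and write $\Gamma=\log t$. We first reduce to a short chain, using the patching operator of \cite{BO}. Let $H_{01}$ be the term on the bond $(0,1)$ and put $V(s)=e^{is(H-H_{01})}e^{-isH}$, so that $dV/ds=-iVH_{01}(s)$. Evolution under $H-H_{01}$ preserves the algebra of the sites $j\le0$, so $\cC$ depends only on $V$. Apply Eq.~(\ref{main1}), translated and reflected, with $\lambda=4\Gamma$. With probability tending to one, $H_{01}(s)$ commutes with the bonds at distance $\Gamma^3$ up to $Ct^{-3}$, for all $s\le t$. Deleting those bonds changes $H_{01}(s)$ by $O(t^{-2})$, and hence $V(s)$ and $\cC$ by $O(1/t)$. We may therefore assume that the chain has $N=O(\Gamma^3)$ sites. The discarded spins are spectators and do not affect what follows.

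Powers of $N$ are now harmless, and we have
\begin{equation}\label{vC}
2\max|v_{jk}(s)|\le\cC(r,t)\le CN^3\max|v_{jk}(s)|,
\end{equation}
where the maxima run over $j\le0$, $k>r$, and $s\le t$. The lower bound is $\|[a_j(s),\sigma^Z_k]\|=2|v_{jk}(s)|$. For the upper bound, $B$ commutes with every $a_k$ with $k\le r$, so $\|[a_j(s),B]\|\le2N\max|v_{jk}|$. A Pauli matrix on a site $j\le0$ is a product of at most $2N$ Majorana operators from such sites. Averaging $B(-s)$ over conjugation by these Pauli matrices, site by site, gives an operator that commutes with $A$ and lies within $8N^3\max|v_{jk}|$ of $B(-s)$.

Fix a large $K$. Equations (\ref{main1}) and (\ref{vC}) show that, except with probability $Ce^{-cK}$,
\begin{equation}\label{far}
|v_{jk}(s)|\le1/t\quad\text{for all }s\le t
\end{equation}
whenever $j$ and $k$ are separated by one of the six intervals $[iK\Gamma^2,(i+1)K\Gamma^2]$ with $-3\le i\le2$.

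The front is determined by the landscape $S$. Give site $j$ the position $y=j\Delta^2/\Gamma^2$, and fix a sequence $t\to\infty$. By the theorems of Donsker and Skorokhod we may assume that $S/\Gamma$ converges, almost surely and locally uniformly, to a two-sided standard Brownian motion $\cS(y)$. The \emph{prominence} of a point is the least descent needed to reach higher ground:
\begin{equation}
\inf\Big\{\cS(y)-\min_{[y,y']}\cS\;:\;\cS(y')>\cS(y)\Big\},
\end{equation}
where $y'$ may lie on either side of $y$. A point of positive prominence is a \emph{peak}. A \emph{pit} and its \emph{depth} are defined in the same way from $-\cS$. For a peak of prominence $h$, the lowest point of the optimal route is a pit of depth $h$. We call the two a \emph{pair} of height $h$.

Almost surely, distinct local extrema have distinct values, distinct peaks have distinct prominences, and distinct pits have distinct depths. Any coincidence would be a linear relation among the extrema of $\cS$ on disjoint rational intervals. It has probability zero, as one sees by conditioning on everything but the increment over the last gap between those intervals.

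Pairs are the singlets of the strong-disorder renormalisation group \cite{Fisher,LMF}. Related descriptions of eigenvectors have been proved for Sinai's walk \cite{BF} and for the lowest mode of a finite hopping chain \cite{MS}. We need the following \emph{concentration property}. Along a subsequence, let $\psi$ be unit eigenvectors of $M$ with $|E|=e^{-(h+o(1))\Gamma}$, where $0<h\le\infty$. Let $j$ be sites whose positions converge to $y$, with $|\psi_j|\ge e^{-o(\Gamma)}$. Then $y$ is a peak of prominence $h$ if the $j$ are even, and a pit of depth $h$ if they are odd.

The two cases are exchanged by $S\to-S$, so let $j$ be even. Put $\varphi_k=(-1)^{k/2}e^{S_k}$ and $F_k=\psi_k/\varphi_k$ for even $k$. The eigenvalue equation gives $|F_{k+2}-F_k|\le|E|e^{-S_{k+1}}$. If $m_k$ is the minimum of $S$ between $j$ and $k$, then
\begin{equation}\label{F}
|F_k-F_j|\le N|E|e^{-m_k}.
\end{equation}
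In particular $|\psi_j|\le e^{S_j-S_k}+N|E|e^{S_j-m_k}$. Let $k$ converge to any point higher than $y$. The first term is exponentially small, so the second is not. Thus $y$ has prominence at least $h$, and $h$ is finite.

Suppose that the prominence exceeds some $h'>h$. Let $y_-<y<y_+$ be the nearest points where $\cS=\cS(y)-h'$, so that $y$ is the unique maximum on $[y_-,y_+]$. Take odd sites $p_\pm$ converging to $y_\pm$, and let $\tilde\varphi$ be the restriction of $\varphi$ to the even sites between them. Then $M\tilde\varphi$ vanishes except at $p_\pm$, and
\begin{equation}\label{trial}
\|M\tilde\varphi\|\le e^{S_{p_-}}+e^{S_{p_+}}.
\end{equation}
Now $\langle M\tilde\varphi,\psi\rangle=E\sum_kF_ke^{2S_k}$. Using Eq.~(\ref{F}) and $\sum_ke^{2S_k}\ge e^{2S_j}$, we find
\begin{equation*}
|\psi_j|\le\frac{e^{S_{p_-}}+e^{S_{p_+}}}{|E|e^{S_j}}+N^2|E|\max_ke^{2S_k-S_j-m_k}.
\end{equation*}
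The first term is $e^{-(h'-h+o(1))\Gamma}$. In the second, points reached from $y$ without descending by $h/2$ contribute at most $e^{-(h/2-o(1))\Gamma}$. By compactness, all other points lie at least some $\kappa>0$ below $\cS(y)$, and they contribute at most $e^{-(h+2\kappa-h'-o(1))\Gamma}$. Decreasing $h'$ keeps $\kappa$ valid, so we may take $h'<h+\kappa$. Then $\psi_j$ is exponentially small. This contradiction proves the concentration property.

Let $h_x$ be the least height of a pair that \emph{straddles} $[0,x]$, with one member on each side. We show below that $h_x$ exists and has a continuous law. We claim that $\cC(r,t)$ tends in probability to $2$ on $\{h_x<1\}$ and to $0$ on $\{h_x>1\}$.

Suppose first that $h_x>1+\delta$, where $0<\delta<1$. By Eqs.~(\ref{vC}) and (\ref{far}), it suffices to bound
\begin{equation}
v_{jk}(s)=\sum_\psi(e^{-iEs}-1)\psi_j\psi_k
\end{equation}
for $-K\Gamma^2\le j\le0$ and $r<k\le K\Gamma^2$. There are three ranges of energy.

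Energies with $|E|\le e^{-(1+\delta)\Gamma}$ contribute at most $e^{-\delta\Gamma}$. For $e^{-(1+\delta)\Gamma}\le|E|\le2e^{-\delta\Gamma}$, the products $\psi_j\psi_k$ are uniformly exponentially small in $\Gamma$. Otherwise the concentration property would give two distinct extrema with the same $h\le1+\delta$, and these would form a straddling pair. For the remaining energies, apply Eq.~(\ref{prob}) to $[1,r]$ with $U=\delta\Gamma$ and $\Lambda=16\Gamma$. Except with probability $C\delta^{-1}e^{-cx/\delta}$, Eq.~(\ref{cut}) with $\eta=t^{-2}$ divides them into intervals of length at most $2\eta$, whose projections have $jk$ entries at most $\eta^2$. Replacing $E$ by a constant on each interval bounds their total contribution by $2N\eta^2+2\eta t$. Hence $\cC(r,t)\to0$.

Suppose instead that $h=h_x<1$, and that the corresponding pair lies within $|j|<K\Gamma^2$. Build $\tilde\varphi$ around its peak, with $y_\pm$ the nearest points lying $h/2$ below it, and normalise it. By Eq.~(\ref{trial}), at least half of its weight is on eigenvectors with $|E|\le e^{-h\Gamma/3}$. One of these has $|\tilde\varphi_j\psi_j|\ge(2N)^{-3/2}$ at some even $j$. Such $j$ must converge to the peak. The concentration property then gives $|E|=e^{-(h+o(1))\Gamma}$, so that $s=\pi/(2|E|)\le t$.

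Let $\psi^e$ and $\psi^o$ be the parts of $\psi$ on the even and odd sites. The matrix $M$ exchanges them up to the factor $E$, so $v(s)\psi^e=\mp i\psi^o$. Let $\chi_i$ project onto $|j|\le iK\Gamma^2$. By concentration and Eq.~(\ref{far}),
\begin{equation*}
v(s)\chi_1\psi^e\approx\chi_2v(s)\chi_3\psi^e\approx\mp i\chi_2\psi^o,
\end{equation*}
with errors exponentially small in $\Gamma$, whereas $\|\chi_1\psi^e\|\ge(2N)^{-3/2}$. Up to such errors, $\chi_1\psi^e$ is supported near the peak and $\chi_2\psi^o$ near the pit. Since $v(s)$ is symmetric, we obtain real unit vectors $\phi_L$ on $j\le0$ and $\phi_R$ on $j>r$ with $|\langle\phi_R,v(s)\phi_L\rangle|\to1$. With $a(\phi)=\sum\phi_ja_j$, take
\begin{equation}\label{AB}
A=a(\phi_L)+a(\phi_L)^\dag,\quad B=1-2a(\phi_R)^\dag a(\phi_R).
\end{equation}
These unitaries act on the correct sites, because the Jordan-Wigner strings cancel in $B$. They satisfy $\|A(s)B+BA(s)\|\to0$, so $\cC(r,t)\to2$. Letting $K\to\infty$ and $\delta\to0$ proves the claim.

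Finally we compute $\PP\{h_x<1\}$. Consider the independent outward paths $\cS(-y)$ and $\cS(x+y)$, for $y\ge0$. A straddling pair is the same thing as a \emph{band} of levels that contains $\cS([0,x])$ and has the following property. One path touches the top and then leaves through the bottom, while the other touches the bottom and then leaves through the top. To find the smallest such band, start from $\cS([0,x])$, whose height we call $\rho$, and run each path until it meets an edge. Then enlarge the band by the two rules below, stopping at the first pair. Each rule has a mirror image.

If the paths are on \emph{opposite} edges (state $\mathsf O$), run the upper one until it reaches the bottom, and raise the top to its maximum. No pair is missed. Indeed, a pair with a lower top would have the present bottom, since the upper path must touch it, and then also the present top, since the lower path leaves at once. By the gambler's ruin formula, the logarithm of the height grows by an exponential variable of rate $1$. Both paths are now on the \emph{same} edge, and exactly one has touched the other edge (state $\mathsf S$).

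If both paths are at the bottom, consider their minima before they reach the top, and lower the bottom to the higher of the two. No pair is missed, since one path must leave through the top. The path that attained this level runs on to the top, and the other is stopped at the new bottom. The logarithm of the height grows by an exponential variable of rate $2$, and we are in state $\mathsf O$. We have found a pair exactly when the stopped path has touched the top. From $\mathsf S$ this has probability $1/2$, independently of the increment. It is impossible from the initial state $\mathsf S_0$, in which the paths share an edge and neither has touched the other.

By the strong Markov property this is a Markov chain in the time $\log h$. It has rates $1$ for $\mathsf O\to\mathsf S$, $2$ for $\mathsf S_0\to\mathsf O$, and $2$ for $\mathsf S\to\mathsf O$. Half of the last kind of jump are marked as pairs, and $h_x$ is the height at the first mark. Let the chain continue after a mark. The generator on $\{\mathsf O,\mathsf S\}$, killed at marks, is $\left(\begin{smallmatrix}-1&1\\1&-2\end{smallmatrix}\right)$, with eigenvalues $-\theta_\pm$. So the probability of no mark between heights $h$ and $1$, starting from $\mathsf O$, is $q(h)$. This is the waiting-time law that Refael and Moore \cite{RM} found by renormalisation. Decomposing at the last mark gives
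\begin{equation}\label{last}
\PP\{h_x<1\}=\int_0^1q(h)\,\PP\{\mathsf S\text{ at height }h\}\,\frac{dh}h.
\end{equation}

To evaluate the second factor, condition on $\cS$ in $[0,x]$ and put $w=\rho/h$. For $w<1$, the chain is in $\mathsf S$ at height $h$ with probability $(1-w^3)/3$ if it starts in $\mathsf O$, and $(1-w)^2(1+2w)/3$ if it starts in $\mathsf S_0$. It starts in $\mathsf O$ with probability $\pi_0=[b(\rho-b')+b'(\rho-b)]/\rho^2$, where $b$ and $b'$ are the heights of $\cS(0)$ and $\cS(x)$ above $\min_{[0,x]}\cS$. The weighted sum is
\begin{equation*}
\pi_0w^2(1-w)+w(1-w)^2+(1-w)^3/3.
\end{equation*}
This equals the integral of $h^{-3}[y(h-y')+y'(h-y)]$ along $(y,y')=(b+d,b'+d)$, for $0\le d\le h-\rho$. These are exactly the vertical shifts that place the path inside $[0,h]$. Hence
\begin{multline}
\PP\{\mathsf S\text{ at height }h\}\\
=\frac1{h^3}\int_0^h\!\!\int_0^h[y(h-y')+y'(h-y)]\,p(y,y')\,dy\,dy',
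\end{multline}
where $p$ is the transition density over time $x$ of Brownian motion killed outside $[0,h]$:
\begin{equation*}
p(y,y')=\frac2h\sum_{k\ge1}\sin\frac{k\pi y}h\sin\frac{k\pi y'}h\,e^{-\pi^2k^2x/(2h^2)}.
\end{equation*}
Termwise integration gives $\Psi(x/h^2)$. So Eq.~(\ref{last}) equals $\Phi(x)$, and Eq.~(\ref{main2}) is proved. The mean of the limit law is $\int_0^1q(h)h\,dh\int_0^\infty\Psi=\frac5{11}\cdot\frac7{90}$.

We close with two consequences. The first concerns communication. Let Alice and Bob apply any time-dependent Hamiltonians to the sites $j\le0$ and $j>r$, respectively. Without $W$ in Eq.~(\ref{split}), Bob's state would not depend on Alice's actions. So, with the probability given in Eq.~(\ref{main1}), any two of her strategies leave him with states at trace-norm distance at most $te^{-\lambda}$. Conversely, in a uniform field Alice can send a nearly perfect bit by applying the operator $A$ of Eq.~(\ref{AB}) to the fermionic vacuum, with Bob measuring $B$. When $n\gg r\gg1$, the time needed to signal across $r$ random bonds therefore lies between $e^{\sqrt r/K}$ and $e^{K\sqrt r}$, with probability close to one for large $K$. No control of the two sides can improve the exponent $1/2$.

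The second consequence is that, for any pure product initial state and any cut, the expected entanglement entropy at time $t$ is at most $C\log^2(2+t)$, independently of $n$. Choose $\eta$ to be a large negative power of $2+t$, so that $t\|W\|\le1$. Take the first $\eta$-opaque segment to the right of the cut, and let $D$ be the distance to its far end, or to the end of the chain if there is none. Then $\EE D\le C\log^2(2+t)$, and if there is no such segment the entropy is at most $D\log2$. Otherwise $\mathfrak A_L$ and $\mathfrak A_R$ are commuting full matrix algebras that define a bipartition. It differs from the original one by a unitary on the segment and a transfer of at most $D$ spins, so the two entropies differ by $O(D)$. An interaction $W$ on subsystems of dimension $d$ changes entanglement at a rate of at most $C\|W\|\log d$ \cite{VMV}, and here $\log d=O(D)$. The bound follows. It covers the random-bond chain studied numerically by De Chiara \emph{et al.} \cite{DeChiara}. It does not reach the $\log\log t$ growth predicted for critical chains \cite{ISL}, which we leave open.

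\end{document}
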